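\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\begin{document}

\title{A short proof of local regularity\\ for modified SQG patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiselev, Yao, and Zlato\v s proved local existence, uniqueness, and a blow-up criterion for $H^3$ patch solutions of the modified SQG equation on the half-plane when $\alpha\in(0,\frac1{24})$. We give a short, self-contained proof of their theorem. It applies to all $\alpha\in(0,\frac18)$ on the half-plane, and to all $\alpha\in(0,\frac12)$ on the whole plane.
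\end{abstract}

\section{Introduction}

The modified SQG equations are the active scalar equations
\begin{equation}\label{sqg}
\partial_t\omega+(u\cdot\nabla)\omega=0
\end{equation}
with $u=\nabla^\perp(-\Delta)^{-1+\alpha}\omega$ and $\alpha\in(0,\frac12)$. They connect the 2D Euler equation ($\alpha=0$) to the SQG equation ($\alpha=\frac12$). Their patch solutions are linear combinations of characteristic functions of moving domains. The velocity of a patch is not Lipschitz, so neither uniqueness nor persistence of boundary regularity follows from the usual theory of transport equations.

On the plane, Gancedo \cite{G} constructed $H^3$ patches by solving a contour equation for their boundaries. Kiselev, Yao, and Zlato\v s \cite{KYZ} extended this to the half-plane for $\alpha<\frac1{24}$, with patches allowed to touch the wall, and proved uniqueness among all $H^3$ patch solutions on both domains. Their theorem underlies the finite time singularity result \cite{KRYZ}. Later half-plane results, by Gancedo and Patel \cite{GP} and by Miao, Tan, Xue, and Xue \cite{MTXX}, reach $\alpha<\frac16$ by working with $H^2$ boundaries instead. Jeon and Zlato\v s \cite{JZ} treated touching $H^2$ patches on the plane for $\alpha\le\frac16$. Further uniqueness theorems on the plane are due to C\'ordoba, C\'ordoba, and Gancedo \cite{CCG}, Luo \cite{L}, and Chen and Sun \cite{CS}. Our purpose is to give a simple proof of the $H^3$ theorem of \cite{KYZ}.

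We treat the two domains together. If $D=\R^2$, let $\cR:=\{I\}$. If $D=\R\times\R^+$, let $\cR$ consist of the identity $I$ and the reflection $x\mapsto\bar x:=(x_1,-x_2)$. With $x^\perp:=(x_2,-x_1)$, the Biot-Savart law is, up to a constant factor,
\begin{equation}\label{BS}
u(x,t):=\sum_{R\in\cR}\det R\int_D\frac{(x-Ry)^\perp}{|x-Ry|^{2+2\alpha}}\,\omega(y,t)\,dy.
\end{equation}

Let $\T:=\R/2\pi\mathbb Z$, with $|\eta|$ the distance from $\eta\in\T$ to $0$, and let $\|z\|_{H^3}^2:=\|z\|_{L^2}^2+\|z'''\|_{L^2}^2$. By a \emph{patch} we mean a bounded open set $\Omega\subseteq D$ whose boundary is a simple closed curve. If this curve is $C^1$, its \emph{constant speed parametrizations} are the counter-clockwise parametrizations $y:\T\to\partial\Omega$ with $|y'|\equiv|\partial\Omega|/2\pi$. They differ only by shifts, and we set $\|\Omega\|_{H^3}:=\|y\|_{H^3}$. We use the notion of solution from \cite{KYZ}, in which $d_H$ is the Hausdorff distance.

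\begin{definition}\label{D}
Let $\theta_1,\dots,\theta_N\in\R\setminus\{0\}$. For $t\in[0,T)$, let $\Omega_1(t),\dots,\Omega_N(t)$ be patches with pairwise disjoint boundaries, and put $\Gamma(t):=\bigcup_k\partial\Omega_k(t)$. We call $\omega(\cdot,t)=\sum_k\theta_k\chi_{\Omega_k(t)}$ an $H^3$ patch solution to \eqref{sqg}-\eqref{BS} on $[0,T)$ if each $\partial\Omega_k(t)$ is $d_H$-continuous in $t$, each $\|\Omega_k(t)\|_{H^3}$ is bounded on compact subsets of $[0,T)$, and for every $t\in(0,T)$,
\begin{equation}\label{move}
d_H\big(\Gamma(t+h),\{x+hu(x,t):x\in\Gamma(t)\}\big)=o(|h|)\qquad\text{as }h\to0.
\end{equation}
\end{definition}

Initial data $\omega_0=\sum_k\theta_k\chi_{\Omega_{0k}}$ are \emph{$H^3$ patch-like} if the $\theta_k$ are non-zero and the $\Omega_{0k}$ are patches with disjoint boundaries and $\|\Omega_{0k}\|_{H^3}<\infty$. The pairs $(\theta_k,\Omega_{0k})$ can be read off from the jumps of $\omega_0$, extended by zero to $\R^2$.

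\begin{theorem}\label{T1}
Let $D=\R\times\R^+$ and $\alpha\in(0,\frac18)$, and let $\omega_0$ be $H^3$ patch-like. Then \eqref{sqg}-\eqref{BS} has an $H^3$ patch solution $\omega$ with $\omega(\cdot,0)=\omega_0$ on some interval $[0,T_\omega)$, $T_\omega>0$, such that every $H^3$ patch solution with these data is a restriction of $\omega$. If $T_\omega<\infty$, then the Hausdorff limits $\Gamma_k:=\lim_{t\nearrow T_\omega}\partial\Omega_k(t)$ exist, and at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma_k\cap\Gamma_i\ne\emptyset$ for some $k\ne i$;
\item[(b)] some $\Gamma_k$ is not a simple closed curve;
\item[(c)] $\lim_{t\nearrow T_\omega}\|\Omega_k(t)\|_{H^3}=\infty$ for some $k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
The same conclusions hold for $D=\R^2$ and $\alpha\in(0,\frac12)$.
\end{theorem}

{\it Remarks.} 1. For $\alpha<\frac1{24}$, Theorem \ref{T1} is \cite[Theorem 1.4]{KYZ}. We have not found the range $\frac1{24}\le\alpha<\frac18$ in the literature. Theorem \ref{T2} is the well-posedness part of \cite[Theorem 1.5]{KYZ}. We neither use nor reprove the separate result on flow maps, \cite[Proposition 1.3]{KYZ}.

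2. The contour equation and the symmetrization in Lemma \ref{Lsym} are Gancedo's \cite{G}. Their half-plane versions, Lemma \ref{Lchord}, and the idea of controlling the reflected curve by weighted inequalities for positive functions come from \cite{KYZ}. We prove all that we need of these.

3. The argument is shorter than the one in \cite{KYZ} for three reasons.

First, the $H^3$ estimate is reduced to one pointwise bound and one weighted inequality. The latter follows from two integrations by parts, with the optimal range of exponents, and this accounts for the larger range of $\alpha$. Such identities are familiar from the thin film equation \cite{B}, and the first of the two is also used in \cite{GP}.

Second, we approximate by smoothing only the kernel (and the data). Smoothed velocities are also used in \cite{JZ}, and for a different purpose in \cite[Section 4]{KYZ}. The approximate curves are carried by a smooth flow of $\bar D$, so no corrective drift is needed to keep them in $\bar D$, and a linear ODE gives the parametrization we need.

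Third, uniqueness is a single Gronwall inequality for the $L^2$ norm of the distance from our solution to any other one. We take the idea of using this quantity from \cite{JZ}. Here its growth is controlled by the two lemmas already needed for existence. This replaces the stability estimate for contours, the proof of independence of parametrization, the comparison of constant speed parametrizations, and the telescoping argument in \cite{KYZ}.

\medskip
We solve the contour equation in Section \ref{S2}. In Section \ref{S3} we show that this yields a patch solution and that there is no other. Section \ref{S4} completes the proofs of the theorems.

Throughout, $D$ and $\alpha$ are as in one of the two theorems. All constants may depend on $\alpha$, $N$, the $\theta_k$, and a fixed strict upper bound for the areas of the patches.

\section{Local existence for a contour equation}\label{S2}

The main result of this section is Proposition \ref{Pex}. Primes denote derivatives in the curve parameter $\xi$, and we write $z(t)$ for $z(\cdot,t)$.

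\subsection{Derivation of the equation}

For $z:\T\to\bar D$ let
\[
F(z):=\sup_{a\ne b}\frac{|a-b|}{|z(a)-z(b)|}\qquad\text{and}\qquad \tn z:=\|z\|_{H^3}^2+F(z).
\]
For $z\in C^1$, finiteness of $F(z)$ means that $z$ is injective and $z'$ does not vanish. The mean value theorem gives
\begin{equation}\label{F}
|F(z)^{-1}-F(y)^{-1}|\le\|z'-y'\|_{L^\infty}.
\end{equation}
We call $z$ a \emph{contour} if $\tn z<\infty$ and $z$ runs counter-clockwise, and we denote by $\Omega[z]\subseteq D$ the patch it encloses. Since the arc-length derivative is $|z'|^{-1}\partial_\xi$ and $|z'|\ge F(z)^{-1}$, the chain rule shows that
\begin{equation}\label{speed}
\|\Omega[z]\|_{H^3}\le C(M)\qquad\text{whenever }\tn z\le M.
\end{equation}

For $\eps\in[0,1]$ define
\[
G_\eps(x):=\frac1{2\alpha}(|x|^2+\eps^2)^{-\alpha},\qquad K_\eps(x):=-(\nabla G_\eps(x))^\perp=\frac{x^\perp}{(|x|^2+\eps^2)^{1+\alpha}}.
\]
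Then $|\nabla^nG_\eps(x)|\le C_n|x|^{-2\alpha-n}$, uniformly in $\eps$. For a closed $C^1$ curve $z$ let
\[
U_\eps[z](x):=-\sum_{R\in\cR}\int_\T G_\eps(x-Rz(\eta))\,Rz'(\eta)\,d\eta.
\]
If $z$ is counter-clockwise, lies in $\bar D$, and has $F(z)<\infty$, then
\begin{equation}\label{green}
U_\eps[z]=\sum_{R\in\cR}(\det R)\,K_\eps*\chi_{R\Omega[z]}.
\end{equation}
This is Green's theorem when $\eps>0$, and follows by dominated convergence when $\eps=0$. Hence $U_0[z]$ is the velocity \eqref{BS} generated by $\chi_{\Omega[z]}$.

For $g:\T\to\R^2$ write $\Delta_Rg(\xi,\eta):=g(\xi)-Rg(\xi-\eta)$. With $w:=\Delta_Rz$, put
\[
\lambda_\eps[z](\xi):=\sum_{R\in\cR}\int_\T G_\eps(w)\,d\eta,\qquad S_\eps[z](\xi):=\sum_{R\in\cR}\int_\T G_\eps(w)\,w'\,d\eta.
\]
Then $S_\eps[z]$ differs from the self-induced velocity by a tangential term:
\begin{equation}\label{SU}
S_\eps[z]=U_\eps[z]\circ z+\lambda_\eps[z]\,z'.
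\end{equation}
Our \emph{contour equation} is the case $\eps=0$ of the system
\begin{equation}\label{CE}
\partial_tz_k=\theta_kS_\eps[z_k]+\sum_{i\ne k}\theta_i\,U_\eps[z_i]\circ z_k,\qquad k=1,\dots,N.
\end{equation}

\subsection{A priori estimates}

We will often use that
\begin{equation}\label{refl}
|x-\bar y|\ge\max\{|x-y|,\,y_2\}\qquad\text{if }x_2,y_2\ge0.
\end{equation}
The first lemma shows that the terms with $i\ne k$ in \eqref{CE} amount to a smooth external field.

\begin{lemma}\label{Lfar}
Let $z$ be a contour and $\eps\in(0,1]$. Then $\|U_\eps[z]\|_{L^\infty}\le C(1+|\Omega[z]|)$. If $x\in\bar D$ and $\dist(x,z(\T))\ge\delta$, then $|\nabla^nU_\eps[z](x)|\le C(n,\delta)|\Omega[z]|$ for all $n\ge0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{green} and $|K_\eps(x)|\le|x|^{-1-2\alpha}$. For the second, note that each $\chi_{R\Omega[z]}$ is constant on $B(x,\delta)$ by \eqref{refl}. As $K_\eps$ is odd, \eqref{green} does not change near $x$ if we multiply $K_\eps$ by a smooth radial function which vanishes near $0$ and equals $1$ outside $B(0,\delta/2)$. Each derivative of the new kernel is bounded uniformly in $\eps$.
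\end{proof}

To estimate $S_\eps[z]$ near the wall we need the following inequalities, which we prove in Section \ref{Spos}. Part (a) is Glaeser's inequality \cite{Gl}.

\begin{lemma}\label{Lpos}
Let $0\le f\in H^3(\T)$.
\begin{enumerate}
\item[(a)] We have $(f')^2\le2\|f''\|_{L^\infty}f$.
\item[(b)] If $f>0$ and $\beta\in(0,\frac12)$, then
$\displaystyle\int_\T\Big(\frac{(f')^4}{f^{2+\beta}}+\frac{(f'')^2}{f^\beta}\Big)d\xi\le C_\beta\|f\|_{H^3}^{2-\beta}$.
\end{enumerate}
\end{lemma}

In the rest of this subsection, $z=(z^{(1)},z^{(2)})$ is a contour with $\tn z\le M$, $R\in\cR$, and $w=\Delta_Rz$. Constants in $\lesssim$ may depend on $M$ but not on $\eps\in[0,1]$. Let $\gamma:=1$ on the plane and $\gamma:=\frac12$ on the half-plane. In both cases $\gamma>2\alpha$, so
\[
\kappa(\eta):=|\eta|^{\gamma-1-2\alpha}\in L^1(\T).
\]

\begin{lemma}\label{Lchord}
If $a,b\in\T$ and $r:=|z(a)-Rz(b)|$, then $|a-b|\lesssim r$ and $|z'(a)-Rz'(b)|\lesssim r^\gamma$.
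\end{lemma}

\begin{proof}
By \eqref{refl} we have $|z'(a)-z'(b)|\lesssim|a-b|\le Mr\lesssim r^\gamma$. If $R$ is the reflection, then also $|z'(b)-Rz'(b)|=2|(z^{(2)})'(b)|\lesssim z^{(2)}(b)^{1/2}\le r^{1/2}$, by Lemma \ref{Lpos}(a) and \eqref{refl}.
\end{proof}

Thus $|\eta|\lesssim|w|$ and $|w'|\lesssim|w|^\gamma$, which gives
\begin{equation}\label{ker}
G_\eps(w)\lesssim\kappa(\eta)\qquad\text{and}\qquad|\partial_\xi G_\eps(w)|\lesssim|w|^{-1-2\alpha}|w'|\lesssim\kappa(\eta).
\end{equation}
Since $|w'|+|w''|\lesssim1$, it follows that
\begin{equation}\label{C1}
\|\lambda_\eps[z]\|_{C^1}+\|S_\eps[z]\|_{C^1}\lesssim1.
\end{equation}
The next lemma prevents a loss of derivatives, both here and in the proof of uniqueness.

\begin{lemma}\label{Lsym}
For $g\in C^1(\T;\R^2)$ we have
\[
\Big|\int_{\T^2}G_\eps(w)\,g(\xi)\cdot\Delta_Rg'\,d\xi d\eta\Big|\lesssim\|g\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
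The substitution $(\xi,\eta)\mapsto(\xi-\eta,-\eta)$ turns $w$ into $-Rw$ and $\Delta_Rg'$ into $-R\Delta_Rg'$. So the integral is unchanged if $g(\xi)$ is replaced by $-Rg(\xi-\eta)$. Averaging the two expressions, we see that it equals
\[
\frac12\int_{\T^2}G_\eps(w)\,\Delta_Rg\cdot\Delta_Rg'\,d\xi d\eta=-\frac14\int_{\T^2}|\Delta_Rg|^2\,\partial_\xi G_\eps(w)\,d\xi d\eta.
\]
Now use \eqref{ker} and $\|\Delta_Rg(\cdot,\eta)\|_{L^2}\le2\|g\|_{L^2}$.
\end{proof}

\begin{proposition}\label{PH3}
If $z\in C^4$ and $\eps>0$, then $\big|\int_\T z'''\cdot S_\eps[z]'''\,d\xi\big|\lesssim1$.
\end{proposition}

\begin{proof}
The product and chain rules, together with \eqref{ker}, give
\[
\big|(G_\eps(w)w')'''-G_\eps(w)w''''\big|\lesssim\kappa(\eta)|w'''|+\frac{Q^2}{|w|^{1+2\alpha}},\qquad Q:=|w''|+\frac{|w'|^2}{|w|}.
\]
The contribution of $G_\eps(w)w''''$ is bounded by Lemma \ref{Lsym} with $g=z'''$, and that of $\kappa|w'''|$ by the Cauchy-Schwarz inequality. It remains to bound the $L^2(d\xi)$ norm of $|w|^{-1-2\alpha}Q^2$ by an integrable function of $\eta$.

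If $R=I$, then $|w'|\lesssim|\eta|$ and $|w''|\le|\eta|^{1/2}\|z'''\|_{L^2}$. Hence $Q\lesssim|\eta|^{1/2}$, and $|w|^{-1-2\alpha}Q^2\lesssim|\eta|^{-2\alpha}$.

If $R$ is the reflection, these bounds on $w'$ and $w''$ still hold for their first components. For the second components, fix $\eta\ne0$ and let
\[
f(\xi):=z^{(2)}(\xi)+z^{(2)}(\xi-\eta)+|\eta|,\qquad q:=|f''|+\frac{(f')^2}{f}.
\]
Then $\|f\|_{H^3}\lesssim1$ and $|\eta|\le f\lesssim|w|$, so $Q\lesssim|\eta|^{1/2}+q$. Also $q\lesssim1$ by Lemma \ref{Lpos}(a). Because $\alpha<\frac18$, we can pick $\beta\in(4\alpha,\frac12)$, and then
\[
\frac{Q^2}{|w|^{1+2\alpha}}\lesssim|\eta|^{-2\alpha}+\frac q{f^{1+2\alpha}}\le|\eta|^{-2\alpha}+|\eta|^{\beta/2-1-2\alpha}\frac q{f^{\beta/2}}.
\]
Both powers of $|\eta|$ are integrable, and $\|qf^{-\beta/2}\|_{L^2}\lesssim1$ by Lemma \ref{Lpos}(b).
\end{proof}

\subsection{Construction of solutions}

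In the next result, the bound on $z_k$ does not involve the norms of the other contours. This is what will give alternative (c) of Theorem \ref{T1} with a fixed $k$.

\begin{proposition}\label{Pex}
There are positive functions $T(M,\delta)$ and $\Lambda(M,\delta)$, respectively non-increasing and non-decreasing in $M$, with the following property. Let $z_{01},\dots,z_{0N}$ be contours whose images are more than $\delta$ apart, let $\tn{z_{0k}}\le M_k$, and put $T:=T(\max_kM_k,\delta)$. Then \eqref{CE} with $\eps=0$ has a solution with $z_k\in C^1(\T\times[0,T])$ and $z_k(0)=z_{0k}$, such that the $z_k(t)$ are contours with disjoint images and
\begin{equation}\label{growth}
\tn{z_k(t)}\le\tn{z_{0k}}+\Lambda(M_k,\delta)\,t.
\end{equation}
Moreover, $|\Omega[z_k(t)]|$ is constant and $d_H(z_k(\T,t),z_k(\T,s))\le C|t-s|$, with $C$ independent of $\delta$ and the $M_k$.
\end{proposition}

\begin{proof}
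\textbf{Step 1: The approximate curves.} Let $z_{0k}^\eps$ be the convolution of $z_{0k}$ with a non-negative mollifier of width $\eps>0$. It takes values in the convex set $\bar D$. By \eqref{F}, $\tn{z_{0k}^\eps}\to\tn{z_{0k}}$ as $\eps\to0$. So for small $\eps$ the $z_{0k}^\eps$ are smooth contours, more than $\delta$ apart, with $\tn{z_{0k}^\eps}\le M_k+\frac12$. Consider
\[
\partial_tx_k=u^\eps\circ x_k,\qquad u^\eps:=\sum_{i=1}^N\theta_iU_\eps[x_i],\qquad x_k(0)=z_{0k}^\eps.
\]
Since $G_\eps$ is smooth, this is an ODE in $C^4(\T;\R^2)^N$ whose right-hand side is Lipschitz on bounded sets. Picard's theorem gives a local solution. By the definition of $U_\eps$, the field $u^\eps$ is smooth in space, divergence free, and tangent to $\partial D$. Its flow $\Phi_t$ therefore preserves $\bar D$, area, and orientation, and the $x_k(t)=\Phi_t\circ z_{0k}^\eps$ are contours enclosing constant areas. Now \eqref{green} bounds each spatial derivative of $u^\eps$ uniformly in time, for fixed $\eps$. Hence $\|x_k(t)\|_{C^4}$ cannot blow up, and the solution is global.

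Lemma \ref{Lfar} gives $|u^\eps|\le C$ uniformly in $\eps$. So the curves $x_k(\T,t)$ are $C$-Lipschitz in $t$ with respect to $d_H$, and they stay $\frac\delta2$ apart up to a time $T_0(\delta)>0$.

\smallskip
\textbf{Step 2: Reparametrization and uniform bounds.} Let $\phi_k$ solve
\[
\partial_t\phi_k(a)=-\theta_k\sum_{R\in\cR}\int_\T G_\eps(x_k(a)-Rx_k(b))\,\phi_k'(b)\,db,\qquad\phi_k(a,0)=a.
\]
This is an inhomogeneous linear ODE for $\phi_k-\mathrm{id}$ in $C^4(\T)$, so it has a global solution. As long as $\phi_k'>0$, we can define $z_k^\eps:=x_k\circ\phi_k^{-1}$. The substitution $\eta=\phi_k(b)$ then gives
\begin{equation}\label{phi}
\partial_t\phi_k=-\theta_k\lambda_\eps[z_k^\eps]\circ\phi_k.
\end{equation}
Differentiating $x_k=z_k^\eps\circ\phi_k$ in time and using \eqref{SU}, we get
\begin{equation}\label{CEeps}
\partial_tz_k^\eps=\theta_kS_\eps[z_k^\eps]+v_k\circ z_k^\eps,\qquad v_k:=\sum_{i\ne k}\theta_iU_\eps[x_i].
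\end{equation}
As a function of time, $z_k^\eps$ is continuous with values in $C^4$. By \eqref{CEeps}, it is then $C^1$ with values in $C^3$.

Let $t_k\le T_0$ be maximal such that $\phi_k'>0$ and $\tn{z_k^\eps}<M_k+1$ on $[0,t_k)$. On this interval $\|v_k\circ z_k^\eps\|_{H^3}\le C(M_k,\delta)$, by Lemma \ref{Lfar} and the chain rule. Thus \eqref{C1} and Proposition \ref{PH3} yield
\begin{equation}\label{unif}
\|\partial_tz_k^\eps\|_{C^1}+\Big|\frac d{dt}\|z_k^\eps\|_{H^3}^2\Big|\le C(M_k,\delta).
\end{equation}
Together with \eqref{F}, this gives
\begin{equation}\label{growtheps}
\tn{z_k^\eps(t)}\le\tn{z_{0k}^\eps}+\Lambda(M_k,\delta)\,t,
\end{equation}
where $\Lambda$ can be taken non-decreasing in $M_k$. Also $|\partial_t\log\phi_k'|\le C(M_k)$ by \eqref{phi} and \eqref{C1}, so $\phi_k'$ stays away from zero. Therefore
\[
t_k\ge\min\{T_0,(2\Lambda(M,\delta))^{-1}\}=:2T(M,\delta),\qquad M:=\max_iM_i.
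\]
All the $z_k^\eps$ are thus defined on $[0,T]$. They solve \eqref{CE} there, because $U_\eps[x_i]=U_\eps[z_i^\eps]$.

\smallskip
\textbf{Step 3: The limit.} By \eqref{unif}, \eqref{growtheps}, and the Arzel\`a-Ascoli theorem, $z_k^\eps\to z_k$ in $C([0,T];C^1(\T))$ along a sequence $\eps\to0$. Lower semicontinuity gives \eqref{growth}. The separation, the constancy of the signed areas (and so the orientation), and the $d_H$ bound all pass to the limit. By \eqref{ker} and dominated convergence, the right-hand side of \eqref{CE} converges boundedly and pointwise to the one for $\eps=0$ and the curves $z_k$. For the same reason the latter is continuous in $(\xi,t)$. Passing to the limit in the time-integrated equation, we find that the $z_k$ are $C^1$ and solve \eqref{CE} with $\eps=0$.
\end{proof}

\subsection{The inequalities for positive functions}\label{Spos}

\begin{proof}[Proof of Lemma \ref{Lpos}]
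(a) For all $h\in\R$ we have $0\le f(\xi+h)\le f(\xi)+hf'(\xi)+\frac12h^2\|f''\|_{L^\infty}$. So the discriminant of this polynomial in $h$ is non-positive.

(b) Let
\[
A:=\int_\T\frac{(f')^4}{f^{2+\beta}}\,d\xi,\qquad B:=\int_\T\frac{(f'')^2}{f^\beta}\,d\xi,\qquad J:=\int_\T\frac{(f')^2f''}{f^{1+\beta}}\,d\xi.
\]
The derivatives of $(f')^3f^{-1-\beta}$ and $f'f''f^{-\beta}$ have integral zero, which means that
\[
(1+\beta)A=3J\qquad\text{and}\qquad B=\beta J-\int_\T\frac{f'f'''}{f^\beta}\,d\xi.
\]
The first identity and $J^2\le AB$ give $J\le\frac3{1+\beta}B$ and $A\le9B$. The second identity and (a) then give
\[
\frac{1-2\beta}{1+\beta}\,B\le\int_\T\frac{|f'f'''|}{f^\beta}\,d\xi\le(2\|f''\|_{L^\infty})^{1/2}\|f\|_{L^\infty}^{1/2-\beta}\|f'''\|_{L^1}\le C\|f\|_{H^3}^{2-\beta}.\qedhere
\]
\end{proof}

{\it Remark.} Part (b) is proved in \cite{KYZ} for $\beta\le\frac16$. It fails for $\beta=\frac12$, as $f=s+\sin^2\xi$ with $s\searrow0$ shows.

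\section{Local regularity for the patch equation}\label{S3}

We now return to Definition \ref{D}. From here on $\eps=0$, and we omit it from the notation.

\subsection{Contour solutions are patch solutions}

\begin{proposition}\label{Ppatch}
With $z_k$ from Proposition \ref{Pex}, $\omega(\cdot,t):=\sum_k\theta_k\chi_{\Omega[z_k(t)]}$ is an $H^3$ patch solution on $[0,T)$.
\end{proposition}

\begin{proof}
In view of \eqref{speed}, only \eqref{move} needs proof. Fix $t$ and $k$, and let $\mu:=\theta_k\lambda[z_k(t)]\in C(\T)$. By \eqref{green}, \eqref{SU}, and \eqref{CE}, we have $\partial_tz_k=u(z_k,t)+\mu z_k'$ at time $t$. Since $z_k$ is $C^1$,
\[
z_k(\xi-h\mu(\xi),t+h)=z_k(\xi,t)+hu(z_k(\xi,t),t)+o(|h|)
\]
uniformly in $\xi$. The continuous map $\xi\mapsto\xi-h\mu(\xi)$ has degree one, so it is onto $\T$, and \eqref{move} follows.
\end{proof}

\subsection{Uniqueness}

Definition \ref{D} does not require a bound on $F$, but compactness provides one.

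\begin{lemma}\label{Lcomp}
Let $y_n$ be constant speed contours which are bounded in $H^3$, and suppose that $y_n(\T)$ converges in $d_H$ to a simple closed curve $\Gamma$. Then a subsequence of $(y_n)$ converges in $C^2$ to a constant speed parametrization of $\Gamma$, and $\sup_n\tn{y_n}<\infty$.
\end{lemma}

\begin{proof}
A subsequence converges in $C^2$ to some $y$ with $y(\T)=\Gamma$. Its speed is constant, hence non-zero. So $y:\T\to\Gamma$ is a locally injective continuous map between topological circles, that is, a covering with some number $m\ge1$ of sheets. Its winding number about a point inside $\Gamma$ is $\pm m$, and it is the limit of the winding numbers of the $y_n$, which are $0$ or $1$. Thus $y$ is injective and counter-clockwise. By \eqref{F}, $F(y_n)\to F(y)<\infty$ along the subsequence. The last claim follows because this argument applies to every subsequence of $(y_n)$.
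\end{proof}

Consequently, for an $H^3$ patch solution on $[0,T)$, the constant speed parametrizations $y_k(t)$ of its boundaries satisfy
\begin{equation}\label{loc}
\sup_{t\in[0,T']}\tn{y_k(t)}<\infty\qquad\text{for all }T'<T.
\end{equation}

\begin{proposition}\label{Puniq}
Two $H^3$ patch solutions with the same initial data coincide on their common interval of existence.
\end{proposition}

\begin{proof}
Let $\tilde\omega=\sum_k\theta_k\chi_{\tilde\Omega_k}$ be an $H^3$ patch solution with velocity $\tilde u$. Let $z_k$ be a solution from Proposition \ref{Pex}, with $z_k(0)$ a constant speed parametrization of $\partial\tilde\Omega_k(0)$. It suffices to show that $z_k(\T,t)=\partial\tilde\Omega_k(t)$ for all small $t$. Indeed, two solutions which agree at some time then agree slightly longer, and the set of times at which they agree is closed. We will use the continuous function
\[
E(t):=\sum_{k=1}^N\int_\T\dist\big(z_k(\xi,t),\partial\tilde\Omega_k(t)\big)^2d\xi,
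\]
which vanishes at $t=0$. Below, $t$ is small, and constants in $\lesssim$ may depend on the two solutions but not on $t$.

\smallskip
\textbf{Step 1: Parametrization by nearest points.} Let $y_k(t)$ be a constant speed parametrization of $\partial\tilde\Omega_k(t)$ which is closest to $z_k(0)$ in $C^2$. As $t\to0$, we have $y_k(t)\to z_k(0)$ in $C^2$ by Lemma \ref{Lcomp}, and also $z_k(t)\to z_k(0)$ in $C^1$. Let us drop $k$ and $t$, and write $o(1)$ for quantities which tend to zero with $t$, uniformly in $\xi$.

If $y(\sigma)$ is a point of $y(\T)$ nearest to $z(\xi)$, then
\[
|\sigma-\xi|\le2F(y)|z(\xi)-y(\xi)|=o(1)\qquad\text{and}\qquad(y(\sigma)-z(\xi))\cdot y'(\sigma)=0.
\]
On this range of $\sigma$, the $\sigma$-derivative of the last product is $|y'|^2+o(1)>0$. So $\sigma=\sigma(\xi)$ is unique. By the implicit function theorem it is $C^1$, with
\[
\sigma'(\xi)=\frac{z'(\xi)\cdot y'(\sigma)}{|y'|^2+(y(\sigma)-z(\xi))\cdot y''(\sigma)}=1+o(1).
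\]
Thus $p:=y\circ\sigma$ is a counter-clockwise $C^1$ parametrization of $\partial\tilde\Omega$ with $F(p)\lesssim1$ and $|p'|\lesssim1$. The difference $W:=p-z=o(1)$ satisfies
\begin{equation}\label{orth}
W\cdot(y'\circ\sigma)=0=W\cdot p',
\end{equation}
and $E=\sum_k\|W_k\|_{L^2}^2$.

\smallskip
\textbf{Step 2: The derivative of $E$.} Fix a small $t>0$. The boundaries $\partial\tilde\Omega_k$ are disjoint and continuous in time, so \eqref{move} shows that $p_k+h\tilde u(p_k,t)$ lies within $o(h)$ of $\partial\tilde\Omega_k(t+h)$ as $h\searrow0$, uniformly in $\xi$. Therefore
\[
E(t+h)\le\sum_k\big\|W_k+h\big(\tilde u(p_k,t)-\partial_tz_k\big)\big\|_{L^2}^2+o(h).
\]
We have $\tilde u=\sum_i\theta_iU[p_i]$, and $W_k\cdot(U[p_k]\circ p_k)=W_k\cdot S[p_k]$ by \eqref{SU} and \eqref{orth}. Hence the upper right Dini derivative of $E$ satisfies
\begin{equation}\label{dini}
D^+E\le2\sum_k\int_\T W_k\cdot\Big(\theta_k\big(S[p_k]-S[z_k]\big)+\sum_{i\ne k}\theta_i\big(U[p_i]\circ p_k-U[z_i]\circ z_k\big)\Big)d\xi.
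\end{equation}

\smallskip
\textbf{Step 3: The Gronwall estimate.} For $i\ne k$, the difference $U[z_i](z_k(\xi))-U[p_i](p_k(\xi))$ is the sum over $R$ of
\[
\int_\T\big[G(p_k(\xi)-Rp_i)-G(z_k(\xi)-Rz_i)\big]Rp_i'\,d\eta+\int_\T G(z_k(\xi)-Rz_i)\,RW_i'\,d\eta,
\]
where the functions with index $i$ are evaluated at $\eta$. The arguments of $G$ are bounded away from zero. After an integration by parts in the second integral, the whole expression is $\lesssim|W_k(\xi)|+\|W_i\|_{L^2}$. These terms contribute $\lesssim E$ to \eqref{dini}.

For the remaining terms we again drop $k$. With $w:=\Delta_Rz$ and $\tilde w:=\Delta_Rp$,
\[
S[p]-S[z]=\sum_{R\in\cR}\int_\T\Big(G(w)\,\Delta_RW'+\big(G(\tilde w)-G(w)\big)\tilde w'\Big)d\eta.
\]
The first term contributes $\lesssim E$, by Lemma \ref{Lsym} with $g=W$. For the second, \eqref{orth} and Lemma \ref{Lchord} applied to $y$ give
\[
|W(\xi)\cdot\tilde w'|=\sigma'(\xi-\eta)\,\big|W(\xi)\cdot\big(y'(\sigma(\xi))-Ry'(\sigma(\xi-\eta))\big)\big|\lesssim|W(\xi)|\,|\tilde w|^\gamma.
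\]
The inequality $|s^{2\alpha}-1|\le|s-1|$, with $s=|w|/|\tilde w|$, gives
\[
|G(\tilde w)-G(w)|\lesssim|w|^{-2\alpha}|\tilde w|^{-1}|\Delta_RW|.
\]
As $|w|,|\tilde w|\gtrsim|\eta|$, the product of these two bounds is $\lesssim\kappa(\eta)|W(\xi)||\Delta_RW|$. Its integral over $\T^2$ is $\lesssim E$.

So $D^+E\lesssim E$ for small $t>0$. Since $E$ is continuous and $E(0)=0$, it vanishes for small $t$. This means that $z_k=p_k$, which parametrizes $\partial\tilde\Omega_k(t)$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

Propositions \ref{Pex} and \ref{Ppatch} give a local $H^3$ patch solution with data $\omega_0$. By Proposition \ref{Puniq}, all such solutions are restrictions of a single one, $\omega$, defined on a maximal interval $[0,T_\omega)$. Let $y_k(t)$ be constant speed parametrizations of its boundaries. By \eqref{loc} and uniqueness, each compact subinterval of $[0,T_\omega)$ is covered by finitely many consecutive intervals on which $\omega$ is given by Proposition \ref{Pex}. Hence the areas $|\Omega_k(t)|$ are constant, and the $\partial\Omega_k(t)$ are uniformly Lipschitz in $t$ with respect to $d_H$. In particular, the limits $\Gamma_k$ exist if $T_\omega<\infty$.

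Assume that $T_\omega<\infty$ and that (a), (b), and (c) all fail. Since (a) fails, the boundaries stay more than some $\delta>0$ apart on $[0,T_\omega)$. Fix $k$. Since (b) and (c) fail, Lemma \ref{Lcomp} gives $M<\infty$ and times $s$ arbitrarily close to $T_\omega$ with $\tn{y_k(s)}\le M$. Choose one with
\[
\Lambda(M+1,\delta)(T_\omega-s)\le1.
\]

We now apply Proposition \ref{Pex} repeatedly, starting at time $s$ from the contours $y_i(s)$. At each restart we keep the current parametrization $z_k$ of the $k$-th boundary, with $M_k:=M+1$, and we take constant speed parametrizations of the others. By uniqueness, the resulting contours parametrize the boundaries of $\omega$ at times $t<T_\omega$. By induction and \eqref{growth}, at these times
\[
\tn{z_k(t)}\le M+\Lambda(M+1,\delta)(t-s)\le M+1,
\]
so the choice of $M_k$ remains admissible. By \eqref{loc}, the restart times cannot accumulate before $T_\omega$. So this bound holds on all of $[s,T_\omega)$, and \eqref{speed} gives $\sup_{t<T_\omega}\|\Omega_k(t)\|_{H^3}<\infty$.

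As $k$ was arbitrary, Lemma \ref{Lcomp} now yields $M':=\max_k\sup_{t<T_\omega}\tn{y_k(t)}<\infty$. Apply Propositions \ref{Pex} and \ref{Ppatch} at a time $t<T_\omega$ with $T_\omega-t<T(M',\delta)$. The resulting solution agrees with $\omega$ on $[t,T_\omega)$ and continues it past $T_\omega$. This contradicts the maximality of $T_\omega$, and both theorems are proved. \qed

\end{document}
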